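\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ot}{ot}

\begin{document}
\title{Finite Point Networks for Arbitrary Directed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every directed set $P$, a compact space is shown to have a $P$-point finite expandable network if and only if it has a $P$-finite point network, if and only if it has both a $P$-point finite almost subbase and a point network obeying a cardinality bound given by the calibre of $P$. A ZFC example shows that the last requirement cannot be omitted. The directed sets for which almost subbases give expandable networks in all spaces are determined, as are those of calibre $(\omega_1,\omega)$ for which point networks do so. Two problems of Feng and Gartside are thereby solved.
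\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to determine exactly when the networks that characterize Eberlein compacta and their relatives can be taken to have finite levels.

Let $P$ be a directed set which is not countably directed. Feng and Gartside \cite[Theorem 18]{FG} proved that a compact space has a $P$-point finite almost subbase precisely when it has a $P$-additively Noetherian point network. Such compacta are called $P$-Eberlein (compare \cite{FGM}). Suitable choices of $P$ give the Eberlein, Talagrand and Gul'ko compacta. In the strong form of their characterization \cite[Theorems 34 and 35]{FG}, which builds on \cite{DJP,GOO}, `additively Noetherian' is replaced by `finite'. For this they assume that $P$ has a separable metrizable topology in which down sets are compact and convergent sequences are bounded. They leave two problems open. Does the strong form hold for general $P$? And does a $P$-finite point network always yield a strong one when the space is not compact?

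We prove the following, all in ZFC.
\begin{itemize}
\item Theorem~\ref{main} is a strong form of the characterization with \emph{no hypothesis on $P$}. It involves one extra condition on the space. When $P$ has calibre $(\omega_1,\omega)$ and is not countably directed, this is the Collins--Roscoe property.
\item Theorem~\ref{tame} identifies the directed sets for which the extra condition is automatic in all spaces. They include those of \cite{FG}, their $\Sigma$-products, and $\K(M)$ for every non-compact metrizable $M$.
\item Example~\ref{tree} shows that the extra condition is needed, even for compact spaces and calibre $(\omega_1,\omega)$. So the first problem has a negative answer. Example~\ref{cr} is a Collins--Roscoe compact space which is not $P$-Eberlein for any $P$ of that calibre.
\item Theorem~\ref{dich} solves the second problem for every $P$ of calibre $(\omega_1,\omega)$ which is not countably directed. This covers all the directed sets for which it was posed. The answer is positive for $\N$ and negative for $\N^\N$.
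\end{itemize}

The last result also shows that \cite[Theorem 14]{FG}, which derives $P$-metacompactness from a point network, fails for general spaces. That theorem is used in \cite{FG} to pass from point networks to almost subbases in compact spaces. This implication is nevertheless true, and Proposition~\ref{noeth} proves it directly.

The closest other work is as follows. Gruenhage \cite{G12} showed that Gul'ko compacta have the Collins--Roscoe property and that some Corson compacta do not. Tkachuk \cite{Tk} found a Collins--Roscoe compact space which is not Gul'ko. Feng \cite{F} characterized Corson compacta by point networks of a different kind. In \cite{FGM} it is asked what distinguishes the orders $\K(M)$, for separable metrizable $M$, from other orders of calibre $(\omega_1,\omega)$. Example~\ref{tree} shows that the latter give strictly more compacta.

\subsubsection*{Partial Order Preliminaries}
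Throughout, $P$ is a non-empty directed set, and $\K(M)$ is the set of compact subsets of $M$ ordered by inclusion. A family $(p_i)_{i\in I}$ in $P$ is \emph{escaping} if $\{i:p_i\le p\}$ is finite for every $p\in P$. Subsets of $P$ are regarded as indexed by themselves. A set $I$ is \emph{$P$-small}, or just \emph{small}, if it indexes an escaping family.

Recall that $P$ has calibre $(\theta,\omega)$ if each subset of size $\theta$ has an infinite bounded subset. Thus $I$ is small exactly when $|I|$ is less than the first infinite $\theta$ for which $P$ has calibre $(\theta,\omega)$. If $P$ is countably directed, small means finite. Otherwise we fix an increasing unbounded sequence $(e_n)_{n\in\omega}$ in $P$. It is escaping, so countable sets are small. If in addition $P$ has calibre $(\omega_1,\omega)$, small means countable. A subset of $P$ has \emph{relative calibre $\omega$} if it contains no infinite escaping set.

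\subsubsection*{Topological Preliminaries}
Spaces are Tychonoff, apart from one auxiliary space in Example~\ref{tree}. A family $(V_i)_{i\in I}$ of subsets of $X$ is \emph{$P$-point finite} if there are \emph{labels} $p_i\in P$ such that $(p_i:x\in V_i)$ is escaping for each $x\in X$. Taking $\{V_i:p_i\le p\}$ as the $p$th level shows that this agrees with \cite{FG}. A space is \emph{$P$-metacompact} if each open cover has a $P$-point finite open refinement.

An \emph{expandable network} is a family of pairs $(N_i,V_i)$, with $N_i\subseteq V_i$ and $V_i$ open, such that the $N_i$ form a network. It is $P$-point finite if $(V_i)$ is.

A \emph{point network} assigns to each $y\in X$ a family $\W(y)$ of sets containing $y$, and to each open $U$ and $x\in U$ an open set $V(x,U)$ with $x\in V(x,U)\subseteq U$, so that
\[
y\in V(x,U)\ \Longrightarrow\ x\in W\subseteq U\text{ for some }W\in\W(y).
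\]
It is \emph{strong} if we can take $W\subseteq V(x,U)$. It is \emph{small} (finite, countable) if every $\W(y)$ is small (finite, countable). Having a countable point network is the \emph{Collins--Roscoe property}.

A (strong) point network is \emph{$P$-finite} if $\W(y)=\bigcup_p\W_p(y)$, where the levels $\W_p(y)$ are finite and increase with $p$, and the set $W$ above can be found in $\W_{p(x,U)}(y)$ for some $p(x,U)$ independent of $y$. Such a point network is small. For a \emph{$P$-additively Noetherian} point network, finiteness is weakened to the following: no level contains a sequence $(W_k)_{k\in\omega}$ with $W_k\not\subseteq\bigcup_{j<k}W_j$ for all $k$.

A $P$-point finite expandable network gives a $P$-finite strong point network \cite[Lemma 9]{FG}. Indeed, put
\begin{equation}\label{conv}
\W_p(y)=\{N_i\cup\{y\}:y\in V_i,\ p_i\le p\},
\end{equation}
and, choosing $i$ with $x\in N_i\subseteq U$, put $V(x,U)=V_i\cap U$ and $p(x,U)=p_i$.

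Finally, a family $\mathcal A$ is an \emph{almost subbase}, in the sense of Dimov, if each $V\in\mathcal A$ is an increasing union of sets $U_n(V)$, $n\ge1$, which are zero sets for odd $n$ and cozero sets for even $n$, and the sets $V$ and $X\setminus U_{2n-1}(V)$ together form a subbase.

\section*{Almost Subbases and Small Point Networks}

\subsection*{Coordinates}

\begin{lemma}\label{sum}
(1) A union of a small family of small sets is small.

(2) A union of a small family of $P$-point finite families is $P$-point finite.

(3) If $(V_i)_{i\in I}$ is $P$-point finite, each $J_i$ is small, and $V_{ij}\subseteq V_i$ for $j\in J_i$, then $(V_{ij})$ is $P$-point finite.
\end{lemma}
\begin{proof}
In each case we are given labels $p_i$ and $q_{ij}$. Label $(i,j)$ by an upper bound of the two. Fix $p$ and, in (2) and (3), a point. Only finitely many relevant $i$ have $p_i\le p$, and for each of them only finitely many relevant $j$ have $q_{ij}\le p$.
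\end{proof}

For $X\subseteq[0,1]^\Gamma$ and $x\in X$ write $\supp x=\{\gamma:x(\gamma)>0\}$. Put $G_\gamma=\{x\in X:\gamma\in\supp x\}$, and $G_s=\{x\in X:s\subseteq\supp x\}$ for finite $s\subseteq\Gamma$. Call $X$ \emph{$P$-supported} if $(G_\gamma)_{\gamma\in\Gamma}$ is $P$-point finite. In that case all supports are small. Also $(G_s)$ is $P$-point finite, as we see by labelling $s$ with an upper bound of the labels of its members. We identify subsets of $\Gamma$ with their characteristic functions.

Fix a countable base for $[0,1]$. A \emph{box over $S\subseteq\Gamma$} is a subset of $[0,1]^\Gamma$ defined by finitely many constraints $x(\gamma)\in J_\gamma$, with $\gamma\in S$ and $J_\gamma$ basic.

\begin{lemma}\label{coord}
Suppose $P$ is not countably directed. A space has a $P$-point finite almost subbase if and only if it is homeomorphic to a $P$-supported set.
\end{lemma}
\begin{proof}
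Given the almost subbase, choose continuous $f_{V,n}:X\to[0,1]$ with cozero set $U_{2n}(V)$ and $f_{V,n}^{-1}\{1\}=U_{2n-1}(V)$. These functions generate the topology, so their diagonal is an embedding. Its image is $P$-supported by Lemma~\ref{sum}(3).

Conversely, take the sets $V=\{x:x(\gamma)>r\}$ for rational $r\in[0,1)$, with $U_{2n-1}(V)=\{x:x(\gamma)\ge r+\frac1n\}$ and $U_{2n}(V)=\{x:x(\gamma)>r+\frac1{n+1}\}$. Lemma~\ref{sum}(3) applies again.
\end{proof}

\subsection*{In Compact Spaces, Point Networks give Almost Subbases}

The statement below is from \cite[Theorem 18]{FG}. The second half of our proof simplifies an argument of Gruenhage \cite{G84}.

\begin{prop}\label{noeth}
Suppose $P$ is not countably directed. A compact space $X$ with a $P$-additively Noetherian point network is homeomorphic to a $P$-supported set.
\end{prop}
\begin{proof}
Well-order the products $A_\alpha\times B_\alpha$ of pairs of disjoint cozero sets. The sets
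\[
D_\alpha=(A_\alpha\times B_\alpha)\setminus\bigcup_{\beta<\alpha}(A_\beta\times B_\beta)
\]
are $\sigma$-compact and cover $X^2\setminus\Delta$. For each non-empty $D_\alpha$ choose points $(a_{\alpha n},b_{\alpha n})\in D_\alpha$ and cozero sets $E_{\alpha n}\subseteq V(a_{\alpha n},A_\alpha)$ and $H_{\alpha n}\subseteq V(b_{\alpha n},B_\alpha)$, for $n\in\omega$, with $D_\alpha\subseteq\bigcup_nE_{\alpha n}\times H_{\alpha n}$. Label $(\alpha,n)$ by an upper bound of $e_n$, $p(a_{\alpha n},A_\alpha)$ and $p(b_{\alpha n},B_\alpha)$.

These rectangles form a $P$-point finite family. For suppose $(x,y)$ lies in infinitely many with labels below $p$. Only finitely many values of $n$ occur. So we obtain $\alpha_0<\alpha_1<\cdots$, points $(a_k,b_k)\in D_{\alpha_k}$, and sets $W_k\in\W_p(x)$ and $W'_k\in\W_p(y)$ with
\[
(a_k,b_k)\in W_k\times W'_k\subseteq A_{\alpha_k}\times B_{\alpha_k}.
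\]
For $j<k$, either $a_k\notin W_j$ or $b_k\notin W'_j$. By Ramsey's theorem one alternative holds throughout an infinite set of indices. Then $\W_p(x)$ or $\W_p(y)$ is not additively Noetherian, a contradiction.

Reindex the rectangles as $E_i\times H_i$, with labels $p_i$, and well-order $X$. Call a sequence $\sigma=(i_0,\dots,i_m)$ \emph{greedy} if, for each $k\le m$, the set $X\setminus\bigcup_{j<k}H_{i_j}$ is non-empty and its first point is in $H_{i_k}$. Give the cozero set $E_\sigma=\bigcap_{k\le m}E_{i_k}$ a label above $e_m,p_{i_0},\dots,p_{i_m}$.

Fix $x$ and $p$, and consider the greedy $\sigma$ with $x\in E_\sigma$ and label below $p$. Their lengths are bounded. Given $i_0,\dots,i_{k-1}$, with first uncovered point $z$, the next index satisfies $(x,z)\in E_{i_k}\times H_{i_k}$ and $p_{i_k}\le p$. This leaves finitely many choices. Hence $(E_\sigma)$ is $P$-point finite.

Now let $x\ne y$. The sets $H_i$ for which $E_i$ meets $\{x,y\}$ cover $X$. Take a finite subcover, and form a greedy sequence from its indices until $X$ is covered. Some term $i$ has $x\in H_i$, and so $x\notin E_i$. Let $\sigma$ be the initial segment ending at the first term $i$ with $\{x,y\}\not\subseteq E_i$. Then $E_\sigma$ contains exactly one of $x$ and $y$. So continuous maps into $[0,1]$ with cozero sets $E_\sigma$ separate points. By compactness their diagonal is the required embedding.
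\end{proof}

\subsection*{Small Point Networks give Expandable Networks}

A small point network has no levels, and no uniformity in $y$. The next result shows that an almost subbase supplies both. We attach points to open sets, as in the pointed open covers of \cite{MRRC}. The points are found by the usual closing-off argument for $\Sigma$-products (see, for example, \cite{Cu}).

\begin{prop}\label{hull}
Suppose $P$ is not countably directed. A $P$-supported set $X\subseteq[0,1]^\Gamma$ with a small point network has a $P$-point finite expandable network.
\end{prop}
\begin{proof}
For each box $O$ meeting $X$ choose $z_O\in O\cap X$. For finite $s\subseteq\Gamma$, let $h(s)$ be the least set $S\supseteq s$ such that $\supp z_O\subseteq S$ for every box $O$ over $S$ meeting $X$. It is built in $\omega$ steps, so it is small by Lemma~\ref{sum}(1). The set of boxes over $h(s)$ is therefore small too. By Lemma~\ref{sum}, the pairs
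\[
(W\cap G_s,\,G_s),\qquad W\in\W(z_O),\quad O\text{ a box over }h(s)\text{ meeting }X,
\]
form a $P$-point finite family.

Let $x$ belong to an open set $U$. Take a box $O^*$ with $x\in O^*\cap X\subseteq V(x,U)$. Put $S=\bigcup\{h(s):s\subseteq\supp x\text{ finite}\}$, and obtain $O$ from $O^*$ by deleting the constraints outside $S$. The union defining $S$ is directed, so $O$ is a box over $h(s)$ for some finite $s\subseteq\supp x$. Both $x$ and $z_O$ vanish outside $S$. Hence $z_O$ satisfies the deleted constraints as well, and $z_O\in V(x,U)$. So some $W\in\W(z_O)$ has $x\in W\cap G_s\subseteq U$.
\end{proof}

\subsection*{The Characterization}

\begin{theorem}\label{main}
For a compact space $X$ and an arbitrary directed set $P$, the following are equivalent:

(1) $X$ has a $P$-point finite expandable network,

(2) $X$ has a $P$-finite strong point network,

(3) $X$ has a $P$-finite point network,

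(4) $X$ has a $P$-additively Noetherian point network and a (possibly different) $P$-small point network, and

(5) $X$ has a $P$-point finite almost subbase and a $P$-small point network.
\end{theorem}
\begin{proof}
Formula \eqref{conv} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate. If $P$ is not countably directed, then (4)$\Rightarrow$(5)$\Rightarrow$(1) by Lemma~\ref{coord} and Propositions~\ref{noeth} and~\ref{hull}.

Let $P$ be countably directed. Each of (4) and (5) then provides a finite point network, and it suffices to derive (1) and (5) from that. Proposition~\ref{noeth}, applied to $\N$, gives a $\sigma$-point finite $T_0$-separating family of cozero sets. So $X$ is Eberlein compact by Rosenthal's theorem \cite{Ro}.

Also $X$ is scattered. Otherwise, take a non-empty set $A\subseteq X$ without isolated points. Starting with $O_{-1}=X$, choose distinct $x_n\in A$ and open $O_n\ni x_n$ with
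\[
\overline{O_n}\subseteq O_{n-1}\cap V(x_n,X\setminus\{x_j:j<n\}).
\]
Take $y\in\bigcap_nO_n$. For each $n$, some member of $\W(y)$ contains $x_n$ and no earlier $x_j$. So $\W(y)$ is infinite, a contradiction.

By Alster's theorem \cite{Al}, a scattered Eberlein compact space embeds in some $\{0,1\}^\Gamma$ with all supports finite. The clopen sets $G_\gamma$ then form a point finite almost subbase. The pairs $(\{x\},G_{\supp x})$ form a point finite expandable network.
\end{proof}

\begin{cor}\label{cal}
Let $P$ have calibre $(\omega_1,\omega)$ and not be countably directed. A compact space satisfies the conditions of Theorem~\ref{main} if and only if it is $P$-Eberlein and has the Collins--Roscoe property.
\end{cor}

Perfect maps preserve $P$-finite point networks \cite[Corollary 13]{FG}. So, for every $P$, the compact spaces with a $P$-point finite expandable network are closed under continuous images.

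\section*{The Role of Smallness}

\subsection*{When Almost Subbases give Expandable Networks}

\begin{defn}
The directed set $P$ is \emph{tame} if to each finite $s\subseteq P$ one can assign a small family $\B(s)$ of subsets of $P$ with the following property. For every escaping $D\subseteq P$ and every $p\in P$, there are a finite $s\subseteq D$ and $B\in\B(s)$ such that $p\in B$ and $B\cap D$ is finite.
\end{defn}

\begin{theorem}\label{tame}
If $P$ is not countably directed, the following are equivalent:

(1) every space with a $P$-point finite almost subbase has a $P$-point finite expandable network,

(2) every such space has a $P$-finite point network,

(3) every such space has a $P$-small point network, and

(4) $P$ is tame.
\end{theorem}
\begin{proof}
We know that (1)$\Rightarrow$(2)$\Rightarrow$(3).

Assume (3). The set $X\subseteq\{0,1\}^P$ of all escaping subsets of $P$ is $P$-supported, each coordinate being its own label. So $X$ has a small point network. Put
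\[
\B(s)=\{s\}\cup\Bigl\{P\setminus\bigcup W:W\in\W(s)\Bigr\}.
\]
Let $D\in X$ and $p\in P$. If $p\in D$, take $B=s=\{p\}$. Otherwise $U=X\setminus G_p$ is a neighborhood of $D$, and some finite $s\subseteq D$ lies in $V(D,U)$. Choose $W\in\W(s)$ with $D\in W\subseteq U$. Then $P\setminus\bigcup W$ contains $p$ and misses $D$. This proves (4).

Assume (4), and let $X\subseteq[0,1]^\Gamma$ be $P$-supported with labelling $\ell:\Gamma\to P$. Let $s\subseteq\Gamma$ be finite, let $O$ be a box over $s$, and let $C$ be a finite union of sets $\ell^{-1}(B)$ with $B\in\bigcup_{t\subseteq s}\B(\ell[t])$. Define
\[
N(s,O,C)=\{y\in G_s\cap O:C\cap\supp y\subseteq s\}.
\]
The pairs $(N(s,O,C),G_s)$ form a $P$-point finite family by Lemma~\ref{sum}.

Suppose $x\in X$ lies in a box $O^*$ over a finite set $F$. The set $D=\ell[\supp x]$ is escaping, and $\ell$ is finite-to-one on $\supp x$. For each $\gamma\in F$ choose a finite $t_\gamma\subseteq\supp x$ and $B_\gamma\in\B(\ell[t_\gamma])$ with $\ell(\gamma)\in B_\gamma$ and $B_\gamma\cap D$ finite. Put
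\[
C=\bigcup_{\gamma\in F}\ell^{-1}(B_\gamma),\qquad s=(C\cap\supp x)\cup\bigcup_{\gamma\in F}t_\gamma.
\]
Then $s$ is finite and $F\subseteq C$. Obtain $O$ from $O^*$ by deleting the constraints outside $s$. We have $x\in N(s,O,C)$, and all points of this set vanish on $F\setminus s$. Hence $N(s,O,C)\subseteq O^*$, which proves (1).
\end{proof}

As in \cite{GM2}, a directed set with a topology is \emph{CSBS} if every convergent sequence has a bounded subsequence. The $\Sigma$-product of directed sets with least elements consists of those points of the product which have countable support, that is, whose coordinates are least with countably many exceptions.

\begin{prop}
Suppose $P$ is not countably directed. Then $P$ is tame in each of these cases:

(a) $P$ is separable metrizable and CSBS;

(b) $P$ is metrizable and CSBS and has compact down sets, as does $\K(M)$ for any metrizable $M$;

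(c) $P$ is a $\Sigma$-product of separable metrizable CSBS directed sets.
\end{prop}
\begin{proof}
In a metrizable CSBS directed set, each point has a neighborhood meeting a given escaping set in a finite set. So for (a) and (b) it suffices to find a small base, and use it as $\B(s)$ for all $s$. In (a) there is a countable base. In (b) closed discrete sets are escaping, and some countable union of them is dense. So there is a small dense set, and hence a small base.

For (c), fix a countable base in each factor. Let $\B(s)$ be the countable family of basic open sets which constrain only coordinates in the supports of members of $s$. By \cite[Theorem 3.3]{GM2}, $P$ has calibre $(\omega_1,\omega)$. So an escaping set $D$ is countable, and so is the union $J$ of the supports of its members. If the requirement for tameness failed at $D$ and $p$, there would be distinct $d_k\in D$ with $d_k|J\to p|J$. Applying CSBS in each coordinate of $J$ and diagonalizing gives a subsequence bounded in all these coordinates. As it is supported in $J$, it is bounded in $P$. This is impossible, since $D$ is escaping.
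\end{proof}

In particular, either separability or compactness of down sets may be deleted from the hypotheses of \cite[Theorem 34]{FG}. For tame $P$ which are not countably directed, the small point networks may be deleted from Theorem~\ref{main}(4) and (5). This recovers the network characterizations of \cite[Theorem 35]{FG}.

\subsection*{Two Compact Counter-Examples}

Neither condition in Corollary~\ref{cal} implies the other, even if we are free to choose $P$.

The first space is the path space of a tree. Trees are a standard source of Corson compacta \cite{To}, and were used against the Collins--Roscoe property in \cite{G12}. Our diagonal argument follows Kurepa's proof that the tree below is not special. What is new is the directed set. For other orders $\K(T)$ of calibre $(\omega_1,\omega)$, see \cite{GM1,GM2}.

\begin{exam}\label{tree}
There are a directed set $P$ of calibre $(\omega_1,\omega)$ and a compact space with a $P$-point finite almost subbase but no countable point network. This space has no $Q$-finite point network for any $Q$ of calibre $(\omega_1,\omega)$, and is not Gul'ko.
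\end{exam}
\begin{proof}
Let $T$ be the set of well-ordered subsets of $\Q$. Write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $\ot(t)$ for the order type of $t$. Let $X\subseteq\{0,1\}^T$ be the compact set of all downward closed chains in $T$.

Put $T_\alpha=\{t:\ot(t)\ge\alpha\}$. Give $T$ the Hausdorff topology with base $B\cap T_\alpha$, where $B$ is clopen in the Cantor set $\{0,1\}^\Q$ and $\alpha<\omega_1$. Let $P=\K(T)$.

\smallskip
\emph{$X$ is $P$-supported.} An infinite chain contains a strictly increasing sequence $(t_n)$. In the Cantor set this converges to $t=\bigcup_nt_n$, so $t$ is its only possible cluster point in $T$. But the neighborhood $T_{\ot(t)}$ of $t$ contains no $t_n$. Thus compact subsets of $T$ contain no infinite chains, and we may label the coordinate $t$ by $\{t\}$. This also shows that $P$ is not countably directed, so Lemma~\ref{coord} applies.

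\smallskip
\emph{$P$ has calibre $(\omega_1,\omega)$.} List the clopen subsets of the Cantor set as $B_i$, $i\in\omega$. For $K\in P$ let
\[
f_K(i)=\min\{\ot(t):t\in K\cap B_i\},\qquad\text{where }\min\emptyset=\omega_1.
\]
Let $\mathcal S\subseteq P$ be uncountable. We claim there is $K\in\mathcal S$ such that, for every $n$, infinitely many $L\in\mathcal S$ satisfy $f_L(i)\ge f_K(i)$ for all $i\le n$. If not, one $n$ witnesses the failure for infinitely many $K$. By Ramsey's theorem and well-foundedness, there is an infinite sequence of distinct such $K$ along which $f_K(i)$ is non-decreasing for every $i\le n$. Its first term gives a contradiction.

So we can choose distinct $K_n\in\mathcal S$ with $f_{K_n}(i)\ge f_K(i)$ for $i\le n$. To see that $K\cup\bigcup_nK_n$ is compact, it suffices to show that each open $O\supseteq K$ contains all but finitely many $K_n$.

For $t\in K$ choose $i$ with $t\in B_i\cap T_{\ot(t)}\subseteq O$. The set $K\setminus T_{\ot(t)}$ is compact, hence closed in the Cantor set, so we may assume $B_i$ misses it. Then $f_K(i)=\ot(t)$, and therefore $K_n\cap B_i\subseteq O$ for $n\ge i$. Finitely many of these $B_i$ cover $K$. The complement of their union is some $B_j$ with $f_K(j)=\omega_1$, and $K_n$ misses $B_j$ for $n\ge j$. Hence $K_n\subseteq O$ for all large $n$.

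\smallskip
\emph{$X$ has no countable point network.} Suppose $\W$ is one. Write $\hat t=\{s:s\sqsubseteq t\}\in X$. We construct a strictly increasing sequence $(t_n)$ in $T$ and rationals $q_n>\sup t_n$, beginning with $t_0=\{0\}$ and $q_0=1$. At step $n$ we consider a set $W_n\in\bigcup_{j\le n}\W(\hat t_j)$, using bookkeeping to ensure that every member of $\bigcup_j\W(\hat t_j)$ is eventually considered.

Call $t$ a \emph{candidate} at step $n$ if it properly extends $t_n$ and $\sup t<q_n$. Candidates exist. Let $t_{n+1}$ be a candidate, chosen outside $\bigcup W_n$ if possible. Then choose $q_{n+1}$ with $\sup t_{n+1}<q_{n+1}<q_n$.

Put $t=\bigcup_nt_n$ and $x=\bigcup_n\hat t_n$. Since $\sup t\le q_{n+1}<q_n$, the set $t$ was a candidate at every step. Also $t\notin x$ and $\hat t_n\to x$ in $X$. So there is $n$ with $x\in W_n\subseteq X\setminus G_t$. Thus $t\notin\bigcup W_n$, and by construction $t_{n+1}\notin\bigcup W_n$. But $t_{n+1}\in x\in W_n$, a contradiction.

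The last assertions follow because $Q$-finite point networks are countable when $Q$ has calibre $(\omega_1,\omega)$, and Gul'ko compacta have countable point networks \cite{G12}.
\end{proof}

\begin{exam}\label{cr}
There is a Corson compact space with a countable point network which has no $P$-point finite almost subbase for any $P$ of calibre $(\omega_1,\omega)$.
\end{exam}
\begin{proof}
For each $\eta<\omega_1$ fix $c_\eta:\omega_1\to\omega$ which is injective on $\eta$. Let $\Gamma$ consist of the triples $\gamma=(\alpha,\xi,h)$ with $\alpha,\xi<\omega_1$ and $h:\omega_1\to\omega_1$. Call $\alpha$ the \emph{height} of $\gamma$, and define $f_\gamma:\Gamma\to\omega$ by
\[
f_\gamma(\alpha',\xi',h')=c_{h(\alpha')}(\xi').
\]
Let $X$ consist of the sets $x\subseteq\Gamma$ such that the members of $x$ have distinct heights and, for each $\gamma\in x$, the map $f_\gamma$ is injective on the members of $x$ higher than $\gamma$. Membership in $X$ depends only on subsets of size at most three, so $X$ is closed in $\{0,1\}^\Gamma$. Considering its lowest member shows that each non-empty $x\in X$ is countable. So $X$ is Corson compact.

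For finite $s\subseteq\Gamma$, $\gamma\in s$ and $n\in\omega$, put
\[
N(s,\gamma,n)=\{y\in G_s:f_\gamma>n\text{ on }y\setminus s\}.
\]
Let $x\in X$ have lowest member $\gamma$, and let $F\subseteq\Gamma$ be finite. Take $n$ bounding $f_\gamma$ on $F$, and let $s$ be the finite set $\{\gamma\}\cup\{\delta\in x:f_\gamma(\delta)\le n\}$. Then $x\in N(s,\gamma,n)$, and every $y$ in this set has $y\cap F=s\cap F$. So the pairs $(N(s,\gamma,n),G_s)$, together with $(\{\emptyset\},X)$, form a point countable expandable network. As in \eqref{conv}, this gives a countable point network.

Suppose $X$ has a $P$-point finite almost subbase, where $P$ has calibre $(\omega_1,\omega)$. Replacing $P$ by $P\times\N$, we may assume it is not countably directed. By Theorem~\ref{main}, $X$ has a $P$-finite point network.

We first show that $(G_\gamma)$ is $P$-point finite. Choose a finite $E_\gamma\subseteq G_\gamma$ such that the sets $V(x,G_\gamma)$, $x\in E_\gamma$, cover the compact set $G_\gamma$. Join $\gamma$ and $\delta$ if $\gamma\in\bigcup E_\delta$ and $\delta\in\bigcup E_\gamma$. This graph has countable components, so there is $n:\Gamma\to\omega$ which is injective on each component. Label $\gamma$ by an upper bound $p_\gamma$ of $e_{n(\gamma)}$ and all $p(x,G_\gamma)$ with $x\in E_\gamma$.

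Fix $y$ and $p$. For each $\gamma\in y$ with $p_\gamma\le p$, some $W_\gamma\in\W_p(y)$ meets $E_\gamma$ and is contained in $G_\gamma$. If $W_\gamma=W_\delta$, then $\gamma$ and $\delta$ are joined. So $\gamma\mapsto(W_\gamma,n(\gamma))$ is an injection into a finite set, as required.

By the calibre of $P$, for each $\alpha$ and $h$ there are a countably infinite $I(\alpha,h)\subseteq\omega_1$ and $q(\alpha,h)\in P$ such that $p_{(\alpha,\xi,h)}\le q(\alpha,h)$ for all $\xi\in I(\alpha,h)$.

Order the functions $\omega_1\to\omega_1$ by domination outside a countable set. Any family $(k_\eta)_{\eta<\omega_1}$ is bounded, by $\beta\mapsto\sup_{\eta\le\beta}k_\eta(\beta)$. So whenever this order is covered by $\omega_1$ sets, one of them is cofinal. Hence for each $\alpha$ there is $g(\alpha)<\omega_1$ such that $\{h:I(\alpha,h)\subseteq g(\alpha)\}$ is cofinal. Having defined the function $g$, choose for each $\alpha$ a member $h_\alpha$ of this set which dominates $g$ outside a countable set.

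Recursively find an uncountable $J\subseteq\omega_1$ with $h_\alpha(\beta)\ge g(\beta)$ for all $\alpha<\beta$ in $J$. By calibre again, there are $\alpha_0<\alpha_1<\cdots$ in $J$ and $q\in P$ with $q(\alpha_k,h_{\alpha_k})\le q$ for all $k$.

Now choose $\gamma_k=(\alpha_k,\xi_k,h_{\alpha_k})$ recursively, with $\xi_k\in I(\alpha_k,h_{\alpha_k})$. For $j<k$ we have $I(\alpha_k,h_{\alpha_k})\subseteq h_{\alpha_j}(\alpha_k)$, so $f_{\gamma_j}(\gamma_k)$ is an injective function of $\xi_k$. Thus all but finitely many choices of $\xi_k$ keep $\{\gamma_0,\dots,\gamma_k\}$ in $X$. We obtain a point $\{\gamma_k:k\in\omega\}$ of $X$ lying in infinitely many $G_\gamma$ with $p_\gamma\le q$, a contradiction.
\end{proof}

\section*{Beyond Compact Spaces}

We now determine, for calibre $(\omega_1,\omega)$, when conditions (1)--(3) of Theorem~\ref{main} are equivalent in all spaces.

\subsection*{$\N$-Finite Point Networks give Expandable Networks}

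\begin{prop}\label{nat}
Every space $X$ with an $\N$-finite point network has an $\N$-point finite expandable network.
\end{prop}
\begin{proof}
Fix $n,k\in\N$, and let $X_{n,k}=\{y:|\W_n(y)|\le k\}$. We claim that for each non-empty $A\subseteq X_{n,k}$ there are an open set $U$ meeting $A$ and a finite set $F$ such that
\begin{equation}\label{hit}
x\in A\cap U\cap O,\quad O\text{ open},\quad p(x,O)\le n\quad\Longrightarrow\quad O\cap F\ne\emptyset.
\end{equation}
Consider sequences $(x_i,O_i)_{i<r}$ of points and open neighborhoods such that $p(x_i,O_i)\le n$, $x_j\notin O_i$ for $j<i$, and $\bigcap_{i<r}V(x_i,O_i)$ meets $A$. The empty sequence qualifies. For $y\in A$ in this intersection and each $i<r$, some member of $\W_n(y)$ contains $x_i$ and no earlier $x_j$. So $r\le k$. Take a longest such sequence, and put $U=\bigcap_{i<r}V(x_i,O_i)$ and $F=\{x_i:i<r\}$. A pair $(x,O)$ violating \eqref{hit} would extend the sequence. This proves the claim.

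Apply the claim recursively to $A_\alpha=X_{n,k}\setminus\bigcup_{\beta<\alpha}U_\beta$, obtaining $U_\alpha$ and $F_\alpha$, until $A_\alpha$ is empty. For $m\in\N$ put
\[
H_{\alpha,m}=\bigcup\{V(x,U_\alpha):x\in A_\alpha\cap U_\alpha,\ p(x,U_\alpha)\le m\}.
\]
If $y\in H_{\alpha,m}$, then some $W\in\W_m(y)$ meets $A_\alpha$ and is contained in $U_\alpha$. This $W$ determines $\alpha$, as the least index with $W\subseteq U_\alpha$. So $(H_{\alpha,m})_\alpha$ is point finite. Form the pairs
\[
(W\cap H_{\alpha,m},\,H_{\alpha,m}),\qquad W\in\W(z),\quad z\in F_\alpha,
\]
for all $n,k,m$ and $\alpha$. By Lemma~\ref{sum} they form an $\N$-point finite family.

Let $x$ belong to an open set $U$. Put $O=V(x,U)$ and $n=p(x,O)$, and choose $k$ with $x\in X_{n,k}$. In the construction for $n$ and $k$ there are $\alpha$ with $x\in A_\alpha\cap U_\alpha$, and $m$ with $x\in H_{\alpha,m}$. By \eqref{hit} there is $z\in F_\alpha\cap V(x,U)$. So $x\in W\cap H_{\alpha,m}\subseteq U$ for some $W\in\W(z)$.
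\end{proof}

\subsection*{A Space of Trees}

\begin{lemma}\label{select}
Suppose $P$ is not a countable union of sets of relative calibre $\omega$. Then there are families $\LL_n$, $n\in\omega$, of countably infinite subsets of $P$, each closed under taking infinite subsets, such that:

(a) in every countable cover of $P$, some member contains a set from $\bigcup_n\LL_n$;

(b) if $L_0,L_1,\dots$ belong to the same $\LL_n$, there are finite sets $Z_k$ such that every sequence $(r_k)$ with $r_k\in L_k\setminus Z_k$ is escaping.
\end{lemma}
\begin{proof}
Suppose first that some order-preserving $\phi:P\to\omega^\omega$ has range unbounded in the mod finite order. Let $\LL_n$ consist of the countably infinite sets on which $p\mapsto\phi(p)(n)$ is injective. In a countable cover of $P$, some member has an image which is not pointwise bounded. This gives (a). For (b), put $Z_k=\{r\in L_k:\phi(r)(n)\le k\}$. Then $r_k\le p$ implies $k<\phi(p)(n)$.

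Now suppose there is no such map. Let each $\LL_n$ consist of all countably infinite escaping sets, so that (a) is our hypothesis. For (b), enumerate $L_k=\{d_{ki}:i\in\omega\}$ without repetition. Let $\phi(p)(k)$ be the least $m$ such that $d_{ki}\not\le p$ for all $i\ge m$. Then $\phi$ is order-preserving, so some $f\in\omega^\omega$ bounds its range mod finite. Put $Z_k=\{d_{ki}:i<f(k)\}$. For each $p$ and all large $k$ we have $\phi(p)(k)\le f(k)$, and hence $r_k\not\le p$.
\end{proof}

\begin{prop}\label{nonmeta}
Suppose $P$ has calibre $(\omega_1,\omega)$ and is not a countable union of sets of relative calibre $\omega$. Then there is a zero-dimensional space with a $P$-finite point network which is not $P$-metacompact.
\end{prop}
\begin{proof}
Note that $P$ is not countably directed. By a \emph{tree} we mean a set of finite sequences from $P$ closed under initial segments. For a tree $y$, $m\in\omega$ and $p\in P$, put
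\[
y_{m,p}=\{t\in P^m:\text{for some }r,\ t\cat r\in y\text{ and all entries of }t\cat r\text{ are}\le p\}.
\]
Let $Y$ be the set of trees which are not chains and for which every $y_{m,p}$ is finite. Let $B$ be the set of trees which are infinite chains. Give $X=B\cup Y$ the topology inherited from $\{0,1\}^{P^{<\omega}}$, refined by isolating the points of $Y$. This is a zero-dimensional Hausdorff space.

Write $G_t=\{y\in X:t\in y\}$ and $[t]=G_t\cap B$. For a finite set $F$ of sequences incomparable with $t$, put $O(t,F)=G_t\setminus\bigcup_{u\in F}G_u$. Then $[t]\subseteq O(t,F)$, and the sets $O(t,F)$ with $t\in x$ form a local base at $x\in B$.

\smallskip
\emph{The point network.} For $y\in X$ define the finite family
\[
\W_p(y)=\{\{y\}\}\cup\{\{y\}\cup[t]:t\in y_{m,p},\ e_m\le p\}.
\]
It increases with $p$. For $x\in Y$ take $V(x,U)=\{x\}$. If $x\in B$ belongs to an open set $U$, choose $t\in x$ with $[t]\subseteq U$, and $r$ with $t\cat r\in x$. Put $V(x,U)=U\cap G_{t\cat r}$, and let $p=p(x,U)$ bound $e_{|t|}$ and the entries of $t\cat r$. For $y\in V(x,U)$, the set $W=\{y\}\cup[t]$ is in $\W_p(y)$, and $x\in W\subseteq U$.

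\smallskip
\emph{Failure of $P$-metacompactness.} Suppose the cover $\{G_{\langle a\rangle}:a\in P\}$ has a $P$-point finite open refinement $\mathcal V$. Take $\LL_n$ from Lemma~\ref{select}. A \emph{witness for $V\in\mathcal V$ above $u$} is a pair $(t,F)$ as above such that $t$ extends or equals $u$ and $O(t,F)\subseteq V$. Say that $V$ is \emph{large at $s$} if there are $L\in\bigcup_n\LL_n$ and, for each $r\in L$, a witness $(t_r,F_r)$ for $V$ above $s\cat r$, with $\sup_r|F_r|$ finite. Call $s$ \emph{good} if some member of $\mathcal V$ is large at $s$.

\smallskip
\emph{Claim. If $s\cat a$ is good for every $a\in P$, then $s$ is good.}

Choose $V_a$ large at $s\cat a$. Suppose first that $\{V_a:a\in P\}$ is countable. For each $a$ pick one witness $(t_a,F_a)$ for $V_a$ above $s\cat a$. Partition $P$ according to the value of $(V_a,|F_a|)$. By Lemma~\ref{select}(a), $s$ is good.

It remains to rule out the possibility that the $V_a$ are distinct for all $a$ in some uncountable set $A$. Let $L_a$ and $(t_{ar},F_{ar})_{r\in L_a}$ show that $V_a$ is large at $s\cat a$. Shrinking $A$, we may assume that all $L_a$ with $a\in A$ lie in one $\LL_n$. Put
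\[
H_{ar}=\{b\in P\setminus\{a\}:s\cat b\text{ is an initial segment of a member of }F_{ar}\}.
\]
For fixed $a$ these sets have bounded finite size. So, after passing to an infinite subset of $L_a$, they form a $\Delta$-system with finite root $R_a$. Apply the $\Delta$-system lemma to $(R_a)_{a\in A}$ and remove the resulting root from $A$. We may then assume that each element of $A$ belongs to $R_a$ for at most one $a\in A$.

Recursively choose distinct $a_\xi\in A$, for $\xi<\omega_1$, such that
\[
a_\eta\notin R_{a_\xi}\quad\text{and}\quad a_\xi\notin\bigcup_{r\in L_{a_\eta}}H_{a_\eta r}\qquad\text{whenever }\eta<\xi.
\]
This is possible because only countably many choices are excluded at each stage. By calibre, there are $\xi_0<\xi_1<\cdots$ such that, with $b_k=a_{\xi_k}$, the labels of the sets $V_{b_k}$ are bounded.

Let $Z_k$ be given by Lemma~\ref{select}(b) for the sets $L_{b_k}$. For $j<k$ we have $b_j\notin R_{b_k}$, so $b_j\in H_{b_kr}$ for at most one $r$. For $j>k$ there is no such $r$. So we can pick $r_k\in L_{b_k}\setminus Z_k$ with
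\begin{equation}\label{free}
b_j\notin H_{b_kr_k}\qquad\text{for all }j\ne k.
\end{equation}
Write $(t_k,F_k)=(t_{b_kr_k},F_{b_kr_k})$, so that $t_k$ begins with $s\cat b_k\cat r_k$. Let $y$ be the tree of all initial segments of the $t_k$. It is not a chain.

For $m\le|s|$ the tree $y$ has just one member of length $m$. For $m>|s|$, each member of $y_{m,p}$ is an initial segment of some $t_k$ with $r_k\le p$, and there are only finitely many such $k$. Hence $y\in Y$.

Suppose $u\in F_k\cap y$, say $u$ is an initial segment of $t_j$. Since $u$ is incomparable with $t_k$, we have $j\ne k$, and $u$ begins with $s\cat b_j$. This contradicts \eqref{free}. Therefore $y\in O(t_k,F_k)\subseteq V_{b_k}$ for all $k$. The $V_{b_k}$ are distinct and have bounded labels, so this contradicts $P$-point finiteness. The claim is proved.

\smallskip
The empty sequence is not good. Indeed, each $V\in\mathcal V$ lies in some $G_{\langle a\rangle}$, and then it can have a witness above $\langle r\rangle$ only if $r=a$. By the claim, we can recursively build $x\in B$ with no good member. But $x\in O(s,F)\subseteq V$ for some $s\in x$, some $F$ and some $V\in\mathcal V$. The witnesses $(s\cat r,F)$, $r\in P$, show that $V$ is large at $s$, a contradiction.
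\end{proof}

For $P=\N^\N$ this is the promised counterexample to \cite[Theorem 14]{FG}. The argument given there does not cover the case where infinitely many sets in one level of the refinement contain a given point and all come from the same member of the cover. In Proposition~\ref{noeth}, $\sigma$-compactness of the sets $D_\alpha$ is what lets us avoid this case.

\subsection*{A Dichotomy}

\begin{theorem}\label{dich}
If $P$ has calibre $(\omega_1,\omega)$ and is not countably directed, the following are equivalent:

(1) every space with a $P$-finite point network has a $P$-finite strong point network,

(2) every such space has a $P$-point finite expandable network,

(3) every such space is $P$-metacompact, and

(4) $P$ is a countable union of sets of relative calibre $\omega$.
\end{theorem}
\begin{proof}
For this calibre, a space has a $P$-finite strong point network exactly when it has a $P$-point finite expandable network \cite[Theorem 27]{FG}. So (1) and (2) are equivalent.

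Given a $P$-point finite expandable network $(N_i,V_i)$ and an open cover, choose a member $U_i\supseteq N_i$ of the cover whenever there is one. The sets $U_i\cap V_i$ form a $P$-point finite open refinement. So (2) implies (3). Proposition~\ref{nonmeta} shows that (3) implies (4).

Assume (4). Write $P$ as an increasing union of sets $P_n$ of relative calibre $\omega$, and let $\W$ be a $P$-finite point network. Each family $\bigcup_{p\in P_n}\W_p(y)$ is finite, since distinct $W_k\in\W_{p_k}(y)$ would give an infinite escaping sequence $(p_k)$ in $P_n$. With these families as levels, $\W$ is $\N$-finite. Proposition~\ref{nat} gives an $\N$-point finite expandable network. Replacing each label $n$ by $e_n$ makes it $P$-point finite, so (2) holds.
\end{proof}

\begin{cor}
The conditions of Theorem~\ref{dich} hold for $P=\N$ and fail for $P=\N^\N$. For non-compact separable metrizable $M$, they hold for $P=\K(M)$ if and only if $M$ is locally compact.
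\end{cor}
\begin{proof}
In these orders every unbounded set contains an infinite escaping set. In $\N^\N$, use an unbounded coordinate. In $\K(M)$, use a sequence in the union of the family with no cluster point in $M$. So (4) says that $P$ has countable cofinality. This is false for $\N^\N$. For $\K(M)$ it says that $M$ is hemicompact, which for separable metrizable spaces is equivalent to local compactness.
\end{proof}

We have not determined whether Theorem~\ref{dich} has an analogue for larger calibres, or whether tameness remains necessary in Theorem~\ref{tame} when only compact spaces are considered.

\begin{thebibliography}{99}

\bibitem{Al} K. Alster, Some remarks on Eberlein compacts, Fund. Math. 104 (1979), 43--46.

\bibitem{Cu} M. C\'uth, Characterization of compact monotonically ($\omega$)-monolithic spaces using system of retractions, arXiv:1401.7501.

\bibitem{DJP} A. Dow, H. Junnila and J. Pelant, Weak covering properties of weak topologies, Proc. London Math. Soc. (3) 75 (1997), 349--368.

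\bibitem{F} Z. Feng, Seeking a network characterization of Corson compacta, Comment. Math. Univ. Carolin. 62 (2021), 513--521.

\bibitem{FG} Z. Feng and P. Gartside, Point networks for special subspaces of $\mathbb{R}^\kappa$, arXiv:1409.7337. Results are numbered as in this version.

\bibitem{FGM} Z. Feng, P. Gartside and J. Morgan, $P$-paracompact and $P$-metrizable spaces, arXiv:1501.01949.

\bibitem{GOO} F. Garc\'ia, L. Oncina and J. Orihuela, Network characterization of Gul'ko compact spaces and their relatives, J. Math. Anal. Appl. 297 (2004), 791--811.

\bibitem{GM1} P. Gartside and J. Morgan, Calibres, compacta and diagonals, Fund. Math. 232 (2016), 1--19.

\bibitem{GM2} P. Gartside and J. Morgan, Products of directed sets with calibre $(\omega_1,\omega)$, arXiv:2401.02603.

\bibitem{G84} G. Gruenhage, Covering properties on $X^2\setminus\Delta$, $W$-sets, and compact subsets of $\Sigma$-products, Topology Appl. 17 (1984), 287--304.

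\bibitem{G12} G. Gruenhage, Monotonically monolithic spaces, Corson compacts, and $D$-spaces, Topology Appl. 159 (2012), 1559--1564.

\bibitem{MRRC} P. J. Moody, G. M. Reed, A. W. Roscoe and P. J. Collins, A lattice of conditions on topological spaces II, Fund. Math. 138 (1991), 69--81.

\bibitem{Ro} H. P. Rosenthal, The heredity problem for weakly compactly generated Banach spaces, Compositio Math. 28 (1974), 83--111.

\bibitem{Tk} V. V. Tkachuk, Lifting the Collins--Roscoe property by condensations, Topology Proc. 42 (2013), 1--15.

\bibitem{To} S. Todor\v{c}evi\'c, Trees and linearly ordered sets, Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 235--293.

\end{thebibliography}
\end{document}
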